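\documentclass[12pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cu}{\square}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\uhom}{u_{\mathrm{hom}}}
\newcommand{\whom}{w_{\mathrm{hom}}}
\newcommand{\data}{\mathrm{data}}

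\begin{document}

\title[Homogenization and linearization]{A short proof that homogenization and linearization commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Armstrong, Ferguson and Kuusi on the quantitative homogenization of linearized equations, for uniformly convex random Lagrangians with a finite range of dependence. The map from Dirichlet data to the gradient and flux of the solution is $C^{1,\beta}$, uniformly in the length scale of the coefficients. The known error estimate for the nonlinear equation can therefore be differentiated with respect to the boundary data, by taking one difference quotient. The argument preserves the algebraic rate and the optimal stochastic integrability, and it requires the data to belong only to $H^1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and informal summary of the argument}

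This paper concerns the equation
\begin{equation}
\label{e.pde}
-\nabla\cdot\left(D_pL\left(\nabla u^\ep,\tfrac x\ep\right)\right)=0\quad\mbox{in } U\subseteq\Rd,
\end{equation}
where $L(p,x)$ is uniformly convex in $p$ and is a stationary random field in $x$. Dal Maso and Modica~\cite{DM1,DM2} showed that, as $\ep\to0$, its solutions approach those of an equation with a deterministic Lagrangian $\Lbar(p)$. Under a finite range of dependence, Armstrong and Smart~\cite{AS} obtained an algebraic rate of convergence with optimal stochastic integrability; see also~\cite{AM} and~\cite[Chapter 11]{AKM}.

Small perturbations of $u^\ep$ are governed by the linearized equation
\begin{equation}
\label{e.lin}
-\nabla\cdot\left(D^2_pL\left(\nabla u^\ep,\tfrac x\ep\right)\nabla w^\ep\right)=0\quad\mbox{in } U.
\end{equation}
Armstrong, Ferguson and Kuusi~\cite{AFK} proved that~\eqref{e.lin} also homogenizes at an algebraic rate, and that its limit is the linearization of the homogenized equation. On this theorem they built a large-scale regularity theory for differences of solutions. Estimates for linearized equations are also central to the works~\cite{FN,CG} on optimal convergence rates.

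The coefficients of~\eqref{e.lin} depend on $u^\ep$, so they are not stationary and have no finite range of dependence. The proof in~\cite[Section 3]{AFK} restores these properties approximately. It introduces three mesoscopic scales, replaces the coefficients by a locally stationary field, applies the linear homogenization theory to this field, and identifies the local homogenized matrices. It ends with a two-scale expansion, for which it needs the De Giorgi--Nash and Schauder estimates. The same procedure is followed in~\cite{AFK2} for higher-order linearizations, and we know of no other proof.

Our proof uses none of these steps, and it never examines the statistics of the linearized coefficients. Let $S_\ep(g)$ be the pair formed by the gradient and the flux of the solution of~\eqref{e.pde} with boundary values $g$, and let $\Sbar(g)$ be its homogenized counterpart. The linearized problems define the derivatives of these two maps. By the Meyers estimate, both maps are $C^{1,\beta}$ for some $\beta>0$, uniformly in $\ep$. Hence, for every $t\in(0,1]$,
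\begin{equation}
\label{e.idea}
S_\ep'(g)f-\Sbar'(g)f=\frac{(S_\ep-\Sbar)(g+tf)-(S_\ep-\Sbar)(g)}{t}+O(t^\beta).
\end{equation}
The two terms in the numerator are homogenization errors for the \emph{nonlinear} equation, and~\cite{AS} bounds them uniformly in the boundary data. It remains to take $t$ to be a small power of $\ep$.

The ingredients of this argument are not new. Formula~\eqref{e.idea} is the usual proof of the Landau--Hadamard interpolation inequality, and it is a classical principle that smooth dependence on a parameter passes to $H$-limits (see~\cite{T}). The closest earlier work is~\cite{AFK} itself. Our Lemma~\ref{l.taylor} is a variant of \cite[Lemma 2.4]{AFK} in a different norm, and Proposition~\ref{p.Lbar} is contained in~\cite[Proposition 2.5]{AFK}; we prove both below. Moreover, \cite[Lemma 2.6]{AFK} applies interpolation to the minimal energy in a cube, as a function of the slope of affine boundary data. What we add is the observation that interpolation can be applied to the whole solution map, and that it then gives the theorem directly.

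\subsection{Statement of the main result}

We work under the hypotheses of~\cite{AFK}. Let $d\geq2$, $\gamma\in(0,1]$ and $\mathsf{M}_0,\Lambda\geq1$, and write $\data:=(d,\gamma,\mathsf{M}_0,\Lambda)$. Let $\Omega$ be the set of functions $L:\Rd\times\Rd\to\R$, measurable in $x$ and $C^2$ in $p$, such that for almost every $x$:
\begin{enumerate}
\item[(L1)] $|D_pL(0,x)|+\|D_p^2L(\cdot,x)\|_{C^{0,\gamma}(\Rd)}\leq\mathsf{M}_0$;
\item[(L2)] $I_d\leq D_p^2L(p,x)\leq\Lambda I_d$ for all $p\in\Rd$.
\end{enumerate}
For a Borel set $V$, the maps $L\mapsto\int_VL(p,x)\phi(x)\,dx$, with $p\in\Rd$ and $\phi\in C_c^\infty(\Rd)$, generate a $\sigma$-algebra $\F(V)$. We are given a probability measure $\P$ on $(\Omega,\F(\Rd))$ such that:
\begin{enumerate}
\item[(P1)] $\F(V)$ and $\F(W)$ are independent whenever $\operatorname{dist}(V,W)\geq1$;
\item[(P2)] $\P$ is invariant under $L\mapsto L(\cdot,\cdot+z)$ for each $z\in\Zd$.
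\end{enumerate}
The notation $X\leq\O_1(\theta)$ means that $\E[\exp(X_+/\theta)]\leq2$. The definition of $\Lbar$ is recalled in Section~\ref{ss.previous}, and its $C^2$ regularity is proved in Proposition~\ref{p.Lbar}.

\begin{theorem}[Homogenization of the linearized equation]
\label{t.main}
Fix $\sigma\in(0,d)$, $\mathsf{M}\geq1$ and a Lipschitz domain $U\subseteq B_1$. One can find $\alpha(U,\data)>0$, $C(\sigma,\mathsf{M},U,\data)<\infty$ and a nonnegative random variable $\X\leq\O_1(C)$ with the following property. Suppose that $\ep\in(0,1]$ and that $u^\ep,\uhom,w^\ep,\whom,f\in H^1(U)$ satisfy
\begin{equation*}
\left\{
\begin{aligned}
&-\nabla\cdot\left(D_pL\left(\nabla u^\ep,\tfrac x\ep\right)\right)=0=-\nabla\cdot\left(D\Lbar(\nabla\uhom)\right)\quad\mbox{in } U,\\
&u^\ep-\uhom\in H^1_0(U),\qquad\|\nabla\uhom\|_{L^2(U)}\leq\mathsf{M},
\end{aligned}
\right.
\end{equation*}
and
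\begin{equation*}
\left\{
\begin{aligned}
&-\nabla\cdot\left(D^2_pL\left(\nabla u^\ep,\tfrac x\ep\right)\nabla w^\ep\right)=0=-\nabla\cdot\left(D^2\Lbar(\nabla\uhom)\nabla\whom\right)\quad\mbox{in } U,\\
&w^\ep,\whom\in f+H^1_0(U).
\end{aligned}
\right.
\end{equation*}
Then
\begin{multline}
\label{e.main}
\|\nabla w^\ep-\nabla\whom\|_{H^{-1}(U)}
+\left\|D^2_pL\left(\nabla u^\ep,\tfrac\cdot\ep\right)\nabla w^\ep-D^2\Lbar(\nabla\uhom)\nabla\whom\right\|_{H^{-1}(U)}\\
\leq C\|\nabla f\|_{L^2(U)}\left(\ep^{\alpha(d-\sigma)}+\X\ep^\sigma\right).
\end{multline}
\end{theorem}

In~\cite[Theorem 1.1]{AFK} the functions $u^\ep$, $\uhom$ and $f$ lie in $W^{1,2+\delta}(U)$ for some $\delta\in(0,\frac12]$, and the two $L^2$ norms above are replaced by $L^{2+\delta}$ norms. That statement follows from Theorem~\ref{t.main} by H\"older's inequality, with $\alpha$ independent of $\delta$. We do not revisit the regularity theorems which~\cite{AFK} deduces from it.

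\subsection{Outline of the paper}
Section~\ref{s.prelim} states the results we quote and proves that the solution maps are $C^{1,\beta}$. Theorem~\ref{t.main} is proved in Section~\ref{s.proof}. Appendix~\ref{a.hom} concerns only the nonlinear equation: it derives from~\cite{AS} the form of the known homogenization estimate that we use.

\section{Preliminaries}
\label{s.prelim}

\subsection{Notation and two classical estimates}
The Lipschitz domain $U\subseteq B_1$ is fixed from now on, and norms are taken over $U$ unless another set is shown. The space $H^{-1}$ is the dual of $H^1_0(U)$. The norm of a pair of vector fields is the sum of their norms. We set $\ell_\xi(x):=\xi\cdot x$ and $\cu_n:=(-\frac123^n,\frac123^n)^d$, and $(F)_V:=\fint_VF$ is the mean of $F$ over $V$. Subtracting $L(0,x)$ from $L$ changes neither the equations nor the hypotheses, so we assume that $L(0,x)=0$. In this section $C$ depends on $(U,\data)$ unless stated otherwise.

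The first classical fact is the global Meyers estimate (\cite{Me}; for Lipschitz domains see~\cite[Appendix C]{AKM}). There is $r_0(U,d,\Lambda)>2$ with the following property. If $\a$ is a measurable field of symmetric matrices with $I_d\leq\a\leq\Lambda I_d$, if $F\in L^2(U;\Rd)$, and if $z\in H^1_0(U)$ solves $-\nabla\cdot(\a\nabla z)=\nabla\cdot F$, then
\begin{equation}
\label{e.meyers}
\|\nabla z\|_{L^r}\leq C\|F\|_{L^r}
\end{equation}
for $r\in[2,r_0]$. We fix $\beta(U,\data)\in(0,\min\{\gamma,\frac1d\}]$ such that $\frac2{1-\beta}\leq r_0$, and put
\begin{equation*}
q:=\frac2{1+\beta},\qquad q'=\frac2{1-\beta}.
\end{equation*}
Then~\eqref{e.meyers} also holds for $r=q$. Indeed, given $G\in L^{q'}$, let $y\in H^1_0(U)$ solve $-\nabla\cdot(\a\nabla y)=\nabla\cdot G$. Then $\int_UG\cdot\nabla z=\int_UF\cdot\nabla y\leq C\|F\|_{L^q}\|G\|_{L^{q'}}$. Since $\beta\leq\frac1d$, the Sobolev inequality gives $H^1_0(U)\subseteq L^{q'}(U)$, and thus
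\begin{equation}
\label{e.sobolev}
\|F\|_{H^{-1}}\leq C\|F\|_{L^q}.
\end{equation}

The second fact is Lipschitz truncation~\cite[Proposition A.1]{FJM}. For every $g\in H^1(U)$ and $\lambda>0$ there is $g_\lambda\in W^{1,\infty}(U)$ such that
\begin{equation}
\label{e.truncation}
\|\nabla g_\lambda\|_{L^\infty}\leq C\lambda
\quad\mbox{and}\quad
\left|\{x\in U:g(x)\neq g_\lambda(x)\}\right|\leq C\lambda^{-2}\|\nabla g\|_{L^2}^2.
\end{equation}

\subsection{Previous results for the nonlinear equation}
\label{ss.previous}

The homogenized Lagrangian is defined by
\begin{equation*}
\Lbar(\xi):=\lim_{n\to\infty}\E[\nu(\cu_n,\xi)],
\quad\mbox{where}\quad
\nu(Q,\xi):=\min_{v\in\ell_\xi+H^1_0(Q)}\fint_QL(\nabla v,x)\,dx.
\end{equation*}
It inherits from $L$ the bound $|D\Lbar(0)|\leq C$ and the property that
\begin{equation}
\label{e.Lbarconvex}
\Lbar(\xi)-\tfrac12|\xi|^2\quad\mbox{and}\quad\tfrac\Lambda2|\xi|^2-\Lbar(\xi)\quad\mbox{are convex;}
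\end{equation}
see~\cite{AS} or~\cite[Chapter 11]{AKM}. In particular $\Lbar\in C^{1,1}$.

Let $K$ be one of the Lagrangians $L_\ep(p,x):=L(p,\frac x\ep)$ or $\Lbar$. For $g\in H^1(U)$, let $u\in g+H^1_0(U)$ be the unique solution of $-\nabla\cdot D_pK(\nabla u,x)=0$, and set
\begin{equation*}
S_K(g):=\left(\nabla u,\,D_pK(\nabla u,\cdot)\right).
\end{equation*}
We abbreviate $S_\ep:=S_{L_\ep}$ and $\Sbar:=S_{\Lbar}$. The following theorem is our only probabilistic input.

\begin{theorem}[Homogenization of the nonlinear equation~\cite{AS,AKM}]
\label{t.AS}
There is $\alpha_0(U,\data)\in(0,1]$ and, for each $s\in(0,d)$, a constant $C(s,U,\data)<\infty$ such that the following holds. For each $\lambda\geq1$ there is a nonnegative random variable $\X_\lambda\leq\O_1(C)$ such that, for all $\ep\in(0,1]$ and all $g$ with $\|\nabla g\|_{L^\infty}\leq\lambda$,
\begin{equation}
\label{e.AS}
\|S_\ep(g)-\Sbar(g)\|_{H^{-1}}\leq C\lambda\left(\ep^{\alpha_0(d-s)}+\X_\lambda\ep^s\right).
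\end{equation}
\end{theorem}

This result predates~\cite{AFK} and is the starting point of that paper as well, where it is quoted from~\cite[Theorem 11.10]{AKM} for the larger class of $W^{1,2+\delta}$ data. It involves no linearized equation and no continuity of $D_p^2L$. Because the original statement~\cite[Theorem 1.1]{AS} does not display the flux, we include a derivation of~\eqref{e.AS} from~\cite[Theorem 3.1]{AS} in Appendix~\ref{a.hom}.

\subsection{Deterministic estimates for the solution map}

Suppose that $K$ is $C^2$ in $p$, and let $u$ be as above. For $f\in H^1(U)$, let $w\in f+H^1_0(U)$ solve $-\nabla\cdot(D_p^2K(\nabla u,x)\nabla w)=0$, and set
\begin{equation*}
S_K'(g)f:=\left(\nabla w,\,D_p^2K(\nabla u,\cdot)\nabla w\right).
\end{equation*}
This is linear in $f$. The next lemma justifies the notation.

\begin{lemma}
\label{l.taylor}
Assume that $K$ satisfies {\rm(L2)} and that $[D_p^2K(\cdot,x)]_{C^{0,\beta}(\Rd)}\leq H$ for almost every $x$. Then, for all $f,g\in H^1(U)$,
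\begin{align}
\label{e.lip}
\|S_K(g+f)-S_K(g)\|_{L^q}&\leq C\|\nabla f\|_{L^q},\\
\label{e.taylor}
\|S_K(g+f)-S_K(g)-S_K'(g)f\|_{L^q}&\leq CH\|\nabla f\|_{L^2}^{1+\beta}.
\end{align}
\end{lemma}

\begin{proof}
Let $u$ and $w$ be as above, let $u+v$ be the solution with boundary values $g+f$, and define
\begin{equation*}
\a:=D_p^2K(\nabla u,\cdot),\qquad\widetilde\a:=\int_0^1D_p^2K(\nabla u+t\nabla v,\cdot)\,dt.
\end{equation*}
Then $S_K(g+f)-S_K(g)=(\nabla v,\widetilde\a\nabla v)$, and $\widetilde\a\nabla v$ is divergence-free. Applying~\eqref{e.meyers} to $v-f\in H^1_0(U)$, with coefficients $\widetilde\a$ and $F=\widetilde\a\nabla f$, we get
\begin{equation*}
\|\nabla v\|_{L^r}\leq C\|\nabla f\|_{L^r}\quad\mbox{for } r\in\{q,2\}.
\end{equation*}
The case $r=q$ gives~\eqref{e.lip}.

Now let $z:=v-w\in H^1_0(U)$ and $R:=(\widetilde\a-\a)\nabla v\in L^2$. Then
\begin{equation*}
S_K(g+f)-S_K(g)-S_K'(g)f=(\nabla z,\,\a\nabla z+R).
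\end{equation*}
The second component is divergence-free, so $\|\nabla z\|_{L^q}\leq C\|R\|_{L^q}$ by~\eqref{e.meyers}. Since $|R|\leq H|\nabla v|^{1+\beta}$ and $q(1+\beta)=2$, we have
\begin{equation*}
\|R\|_{L^q}\leq H\|\nabla v\|_{L^2}^{1+\beta}\leq CH\|\nabla f\|_{L^2}^{1+\beta}.\qedhere
\end{equation*}
\end{proof}

By (L1), (L2) and $\beta\leq\gamma$, the lemma applies to $L_\ep$ with $H\leq C$, for every $\ep$. We next show that it applies to $\Lbar$.

\begin{proposition}
\label{p.Lbar}
We have $\Lbar\in C^2(\Rd)$, $I_d\leq D^2\Lbar\leq\Lambda I_d$ and $[D^2\Lbar]_{C^{0,\beta}(\Rd)}\leq C$.
\end{proposition}

\begin{proof}
Fix $\phi\in C_c^\infty(U)$ with $\int_U\phi=1$. Let $G_\ep(\xi)$ and $A_\ep(\xi)h$ be the integrals against $\phi$ of the second components of $S_\ep(\ell_\xi)$ and $S_\ep'(\ell_\xi)\ell_h$. By Lemma~\ref{l.taylor}, for all $\xi,h\in\Rd$,
\begin{equation*}
|G_\ep(\xi+h)-G_\ep(\xi)|\leq C|h|,\qquad|G_\ep(\xi+h)-G_\ep(\xi)-A_\ep(\xi)h|\leq C|h|^{1+\beta}.
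\end{equation*}
Taking $|h|=1$ shows that the matrices $A_\ep(\xi)$ are bounded.

Apply Theorem~\ref{t.AS} with $s=1$, and choose a realization of $L$ for which $\X_\lambda<\infty$ for all integers $\lambda\geq1$. Since $\Sbar(\ell_\xi)=(\xi,D\Lbar(\xi))$, we have $G_\ep(\xi)\to D\Lbar(\xi)$ for every $\xi$ as $\ep\to0$. If $A(\xi)$ is a limit point of $A_\ep(\xi)$, then
\begin{equation*}
e(\xi,h):=D\Lbar(\xi+h)-D\Lbar(\xi)-A(\xi)h\quad\mbox{satisfies}\quad|e(\xi,h)|\leq C|h|^{1+\beta}.
\end{equation*}
Thus $D\Lbar$ is differentiable and $D^2\Lbar=A$. The identity
\begin{equation*}
\left(A(\xi+h)-A(\xi)\right)k=e(\xi,h+k)-e(\xi,h)-e(\xi+h,k),
\end{equation*}
used for all $k$ with $|k|=|h|$, gives $|A(\xi+h)-A(\xi)|\leq C|h|^\beta$. The ellipticity bounds follow from~\eqref{e.Lbarconvex}.
\end{proof}

\section{Homogenization of the linearized equation}
\label{s.proof}

\subsection{The proof of the main result}

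In this section $C$ depends on $(\sigma,\mathsf{M},U,\data)$. We write
\begin{equation*}
\Delta(g):=S_\ep(g)-\Sbar(g)\quad\mbox{and}\quad\Delta'(g)f:=S_\ep'(g)f-\Sbar'(g)f.
\end{equation*}
By Lemma~\ref{l.taylor}, Proposition~\ref{p.Lbar} and~\eqref{e.sobolev}, for all $f,g\in H^1(U)$,
\begin{align}
\label{e.Dlip}
\|\Delta(g+f)-\Delta(g)\|_{H^{-1}}&\leq C\|\nabla f\|_{L^q},\\
\label{e.Dtaylor}
\|\Delta(g+f)-\Delta(g)-\Delta'(g)f\|_{H^{-1}}&\leq C\|\nabla f\|_{L^2}^{1+\beta}.
\end{align}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The left side of~\eqref{e.main} is $\|\Delta'(\uhom)f\|_{H^{-1}}$. By linearity in $f$, it is enough to prove that
\begin{equation}
\label{e.goal}
\|\Delta'(g)f\|_{H^{-1}}\leq C\left(\ep^{\alpha(d-\sigma)}+\X\ep^\sigma\right)
\quad\mbox{if } \|\nabla g\|_{L^2}\leq\mathsf{M}\mbox{ and }\|\nabla f\|_{L^2}\leq1.
\end{equation}
Apply Theorem~\ref{t.AS} with $s:=\frac12(\sigma+d)$, and define
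\begin{equation*}
\X:=\sum_{k\geq1}2^{-k}\X_{2^k},\qquad\mathcal{E}:=\ep^{\alpha_0(d-s)}+\X\ep^s.
\end{equation*}
By Jensen's inequality, $\X\leq\O_1(C)$. Since $\X_{2^k}\leq2^k\X$, rounding $\lambda$ up to a power of two in~\eqref{e.AS} gives, for every $\lambda\geq1$,
\begin{equation}
\label{e.ASuniform}
\|\nabla g\|_{L^\infty}\leq\lambda\quad\Longrightarrow\quad\|\Delta(g)\|_{H^{-1}}\leq C\lambda^2\mathcal{E}.
\end{equation}

\smallskip

\emph{Step 1.} We extend~\eqref{e.ASuniform} to data in $H^1$. The claim is that, for every $\lambda\geq1$,
\begin{equation}
\label{e.ASH1}
\|\nabla g\|_{L^2}\leq\mathsf{M}+1\quad\Longrightarrow\quad\|\Delta(g)\|_{H^{-1}}\leq C\left(\lambda^{-\beta}+\lambda^2\mathcal{E}\right).
\end{equation}
Let $g_\lambda$ be as in~\eqref{e.truncation}. The field $\nabla(g-g_\lambda)$ vanishes almost everywhere outside a set of measure at most $C\lambda^{-2}$, and $|\nabla g_\lambda|\leq C\lambda$. Hence its $L^2$ norm is at most $C$. Since $\frac1q-\frac12=\frac\beta2$, H\"older's inequality yields $\|\nabla(g-g_\lambda)\|_{L^q}\leq C\lambda^{-\beta}$. Now~\eqref{e.ASH1} follows from~\eqref{e.Dlip} and from~\eqref{e.ASuniform} applied to $g_\lambda$.

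\smallskip

\emph{Step 2.} We take the difference quotient. Let $f$ and $g$ be as in~\eqref{e.goal} and let $t\in(0,1]$. Use~\eqref{e.Dtaylor} with $tf$ in place of $f$, and then~\eqref{e.ASH1} for $g$ and for $g+tf$, with $\lambda:=t^{-2/\beta}$. This gives
\begin{align*}
\|\Delta'(g)f\|_{H^{-1}}
&\leq Ct^\beta+t^{-1}\left(\|\Delta(g+tf)\|_{H^{-1}}+\|\Delta(g)\|_{H^{-1}}\right)\\
&\leq Ct^\beta+Ct+Ct^{-1-4/\beta}\mathcal{E}\\
&\leq C\left(t^\beta+t^{-5/\beta}\mathcal{E}\right).
\end{align*}
Choose $t$ so that $t^{5/\beta}=\ep^{\alpha_0(d-s)/2}$. Since $d-s=s-\sigma=\frac12(d-\sigma)$ and $\alpha_0\leq1$,
\begin{equation*}
t^\beta=\ep^{\alpha_0\beta^2(d-\sigma)/20}
\quad\mbox{and}\quad
t^{-5/\beta}\mathcal{E}\leq\ep^{\alpha_0(d-\sigma)/4}+\X\ep^\sigma.
\end{equation*}
This proves~\eqref{e.goal} with $\alpha:=\alpha_0\beta^2/20$.
\end{proof}

\subsection{An estimate for differences}

The large-scale regularity theory of~\cite{AFK} requires an error estimate for the difference of two solutions which is proportional to the size of that difference (see~\cite[Proposition 4.1]{AFK}). An estimate of this kind follows by integrating~\eqref{e.goal}.

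\begin{corollary}
With $\alpha$, $C$ and $\X$ as in~\eqref{e.goal}, for all $\ep\in(0,1]$ and all $g_0,g_1\in H^1(U)$ with $\|\nabla g_0\|_{L^2},\|\nabla g_1\|_{L^2}\leq\mathsf{M}$,
\begin{equation*}
\|\Delta(g_1)-\Delta(g_0)\|_{H^{-1}}\leq C\|\nabla g_1-\nabla g_0\|_{L^2}\left(\ep^{\alpha(d-\sigma)}+\X\ep^\sigma\right).
\end{equation*}
\end{corollary}

\begin{proof}
Let $f:=g_1-g_0$. By~\eqref{e.Dtaylor}, the curve $t\mapsto\Delta(g_0+tf)$ is differentiable in $H^{-1}$, with derivative $\Delta'(g_0+tf)f$. Apply~\eqref{e.goal} for $t\in[0,1]$ and the mean value inequality.
\end{proof}

\appendix

\section{The homogenization estimate for the nonlinear equation}
\label{a.hom}

Here we derive Theorem~\ref{t.AS} from the convergence of the energy quantities of~\cite{AS}. The argument is a version of the standard energy comparison (compare~\cite{AS} and~\cite[Chapter 11]{AKM}), and we claim no novelty for it. It uses only (L2), the bound $|D_pL(0,x)|\leq\mathsf{M}_0$, (P1) and (P2). These hypotheses are preserved when $L$ is replaced by $\lambda^{-2}L(\lambda p,x)$ with $\lambda\geq1$, and this substitution replaces $\Delta(g)$ by $\lambda^{-1}\Delta(\lambda g)$. We may therefore take $\lambda=1$.

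For a cube $Q$ and $\xi,\zeta\in\Rd$, define
\begin{align*}
\mu(Q,\zeta)&:=\min_{v\in H^1(Q)}\fint_Q\left(L(\nabla v,x)-\zeta\cdot\nabla v\right)dx,\\
E(Q,\xi)&:=\left|\nu(Q,\xi)-\Lbar(\xi)\right|+\left|\mu\left(Q,D\Lbar(\xi)\right)+\xi\cdot D\Lbar(\xi)-\Lbar(\xi)\right|.
\end{align*}
By~\cite[Theorem 3.1]{AS}, there is $\alpha_1(d,\Lambda)\in(0,\frac1d]$ and, for each $s'\in(0,d)$, a constant $C(s',d,\Lambda,\mathsf{M}_0)$ such that, for all $\xi\in\Rd$ and $n\in\N$,
\begin{equation}
\label{e.subadd}
(1+|\xi|)^{-2}E(\cu_n,\xi)-C3^{-n\alpha_1(d-s')}\leq\O_1\left(C3^{-ns'}\right).
\end{equation}
Given $s\in(0,d)$, we use this with $s':=\frac12(s+d)$ and put $\omega:=d-s'=s'-s$. Below, $C$ depends on $(s,U,d,\Lambda,\mathsf{M}_0)$.

\smallskip

\emph{Step 1.} We make~\eqref{e.subadd} uniform. Let
\begin{equation*}
\eta_n:=\sup\left\{(1+|\xi|)^{-2}E(z+\cu_n,\xi)\,:\,z\in\Zd,\ |z|\leq9^n,\ |\xi|\leq3^{dn}\right\}.
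\end{equation*}
The function in the supremum is $C$-Lipschitz in $\xi$, so we may restrict $\xi$ to $3^{-n}\Zd$ at a cost of $C3^{-n}$. This leaves $N_n\leq C3^{Cn}$ pairs $(z,\xi)$. By~\eqref{e.subadd} and (P2), the value at the $i$th pair is at most $C3^{-n\alpha_1\omega}+C3^{-ns'}Y_{n,i}$, where $\E[\exp Y_{n,i}]\leq2$. The random variable
\begin{equation*}
\X_1:=\log\Big(1+\sum_{n\geq0}\sum_{i=1}^{N_n}2^{-n}N_n^{-1}\exp Y_{n,i}\Big)
\end{equation*}
satisfies $\X_1\leq\O_1(C)$ and $Y_{n,i}\leq\X_1+C(n+1)$. Since $s'\geq1$ and $\alpha_1\omega\leq\frac12$, we obtain
\begin{equation}
\label{e.eta}
\eta_n\leq C\left(3^{-n\alpha_1\omega}+\X_13^{-ns'}\right)\quad\mbox{for all } n.
\end{equation}

\smallskip

\emph{Step 2.} We discretize the homogenized solution. Let $\|\nabla g\|_{L^\infty}\leq1$, and let $u^\ep$ and $u$ be the heterogeneous and homogenized solutions with boundary values $g$. Their gradients are bounded by $C$ in $L^2$, so we may assume that $\ep$ is small. Let $\kappa:=\omega/(2d)\leq\frac14$, and choose $n$ so that $\rho:=\ep3^n\in[\ep^\kappa,3\ep^\kappa)$.

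Consider the cubes $Q=\ep(z+\cu_n)$, with $z\in3^n\Zd$, which are contained in $U$, and let $V$ be their union. For these cubes we define $\nu$, $\mu$ and $E$ using $L_\ep$; by scaling, the values are those of $L$ on $z+\cu_n$. Let $\xi_Q:=(\nabla u)_Q$, and let $\xi(x)$ equal $\xi_Q$ on each $Q$ and $0$ outside $V$. For small $\ep$ we have $|z|\leq\ep^{-1}\leq9^n$ and $|\xi_Q|\leq C\rho^{-d/2}\leq3^{dn}$. Therefore
\begin{equation}
\label{e.sumE}
\sum_Q|Q|\,E(Q,\xi_Q)\leq\eta_n\sum_Q|Q|(1+|\xi_Q|)^2\leq C\eta_n.
\end{equation}
By~\eqref{e.Lbarconvex}, the function $u$ obeys the interior estimate $\|\nabla^2u\|_{L^2(U_r)}\leq C/r$, where $U_r:=\{x\in U:\operatorname{dist}(x,\partial U)>r\}$. It also obeys the global Meyers estimate $\|\nabla u\|_{L^{2+\delta}}\leq C$ for some $\delta(U,d,\Lambda)>0$ (see~\cite[Appendix B]{AM}). Take $r=\rho^{1/2}$. Use the Poincar\'e inequality in the cubes contained in $U_r$, and H\"older's inequality in the rest of $U$, which has measure at most $C\rho^{1/2}$. This gives, for some $\theta(U,d,\Lambda)\in(0,1]$,
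\begin{equation}
\label{e.tau}
\|\nabla u-\xi\|_{L^2}+|U\setminus V|^{1/2}\leq C\rho^\theta.
\end{equation}

\smallskip

\emph{Step 3.} We compare energies. Let $v_Q$ be the minimizer for $\nu(Q,\xi_Q)$, and let $G$ equal $\nabla v_Q$ on each $Q$ and $0$ outside $V$. Note that $\|G\|_{L^2}\leq C$. The function $T:=u+\sum_Q(v_Q-\ell_{\xi_Q})\mathbf{1}_Q$ belongs to $g+H^1_0(U)$, and $\nabla T=G+\nabla u-\xi$. By~\eqref{e.tau} and~\eqref{e.sumE},
\begin{equation*}
\int_UL_\ep(\nabla T,x)\leq\sum_Q|Q|\,\nu(Q,\xi_Q)+C\rho^\theta\leq\int_V\Lbar(\xi)+C(\eta_n+\rho^\theta).
\end{equation*}
For a lower bound, we use $u^\ep$ as a competitor for each $\mu(Q,D\Lbar(\xi_Q))$, and the inequality $L_\ep\geq-C$ outside $V$. We get
\begin{equation*}
\int_UL_\ep(\nabla u^\ep,x)\geq\int_V\Lbar(\xi)+\int_VD\Lbar(\xi)\cdot(\nabla u^\ep-\xi)-C(\eta_n+\rho^\theta).
\end{equation*}
By~\eqref{e.tau}, the last integral differs by at most $C\rho^\theta$ from $\int_UD\Lbar(\nabla u)\cdot(\nabla u^\ep-\nabla u)$, which vanishes by the equation for $u$. Since $u^\ep$ is the minimizer in $g+H^1_0(U)$, uniform convexity bounds $\frac12\|\nabla T-\nabla u^\ep\|_{L^2}^2$ by the difference of the two energies. Hence
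\begin{equation}
\label{e.strong}
\|\nabla u^\ep-G\|_{L^2}^2\leq C(\eta_n+\rho^\theta).
\end{equation}

\smallskip

\emph{Step 4.} We estimate the weak norms. Define
\begin{equation*}
F:=\left(G-\xi,\,D_pL_\ep(G,\cdot)-D\Lbar(\xi)\right)\mathbf{1}_V.
\end{equation*}
Then $\|F\|_{L^2}\leq C$, and $\|S_\ep(g)-\Sbar(g)-F\|_{L^2}\leq C(\eta_n+\rho^\theta)^{1/2}$ by~\eqref{e.tau} and~\eqref{e.strong}. The first component of $F$ has mean zero on each $Q$. Let $m_Q$ be the mean of the second. Using $v_Q+\ell_h$ as a competitor for $\mu(Q,D\Lbar(\xi_Q))$, we find by (L2) that, for every $h\in\Rd$,
\begin{equation*}
-E(Q,\xi_Q)\leq\mu\left(Q,D\Lbar(\xi_Q)\right)+\xi_Q\cdot D\Lbar(\xi_Q)-\nu(Q,\xi_Q)\leq m_Q\cdot h+\tfrac\Lambda2|h|^2.
\end{equation*}
The choice $h=-m_Q/\Lambda$ gives $|m_Q|^2\leq2\Lambda E(Q,\xi_Q)$. The Poincar\'e inequality in each cube and~\eqref{e.sumE} then yield
\begin{equation*}
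\|F\|_{H^{-1}}\leq C\rho\|F\|_{L^2}+\Big(\sum_Q|Q||m_Q|^2\Big)^{1/2}\leq C\left(\rho+\eta_n^{1/2}\right).
\end{equation*}
We have shown that $\|S_\ep(g)-\Sbar(g)\|_{H^{-1}}\leq C(\eta_n+\rho^\theta)^{1/2}$.

Finally, $3^{-n}\leq\ep^{1-\kappa}$ and $\rho\leq3\ep^\kappa$. So~\eqref{e.eta} implies
\begin{equation*}
\eta_n+\rho^\theta\leq C\left(\ep^{c\omega}+\X_1\ep^{s+\omega/2}\right),\qquad c:=\min\left\{\frac{\alpha_1}2,\frac\theta{2d}\right\}\leq1.
\end{equation*}
The inequality $(a+b)^{1/2}\leq a^{1/2}+a^{-1/2}b$, with $a=\ep^{c\omega}$, now gives~\eqref{e.AS} with $\alpha_0:=c/4$. \qed

\end{document}
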